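\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\wP}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\up}{\underline p}
\newcommand{\rn}{r_{\mathrm{non}}}
\newcommand{\ra}{r_{\mathrm{ad}}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{lowerprime}{Theorem \ref{lower}$'$}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\allowdisplaybreaks

\begin{document}
\title{Optimal order for the approximation of the stochastic heat equation
driven by multiplicative impulsive noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the heat equation with Lipschitz multiplicative impulsive white noise,
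\[
\partial_tu=\Delta u+\sigma(u)\dot Z\qquad\text{on }(0,1]\times\T^d,
\]
we determine how well $u(1,x)$ can be approximated from the $N$ largest jumps
of $Z$ and $N$ integrals against $Z$. The noise is symmetric and its small
jumps have index $\alpha<q_*:=\min(2,1+2/d)$.

The optimal order of the mean error, in the worst case over $\sigma$ and the
initial value, is
\[
\rn=\frac1\alpha-\frac d{d+2}\qquad\text{or}\qquad
\ra=\rn+\frac1\alpha-\frac1{q_*},
\]
according to whether the integrands are fixed in advance or chosen
adaptively. Thus adaption always increases the order, and doubles it if
$d\ge2$. For $\alpha\ge(d+2)/(d+1)$ the order $\ra$ is attained, at almost
linear cost, by an explicit Euler scheme on a mesh graded around the large
jumps. For $d=1$ and $\alpha\le3/2$ this scheme computes expectations of
Lipschitz functions at almost the canonical Monte Carlo rate.
\end{abstract}

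\noindent{\small\textsl{2020 MSC:} Primary: 60H15, 60H35; Secondary: 60G51,
65C05, 65C30, 65Y20.\smallskip\\
\textsl{Key words and phrases:} Stochastic heat equation, impulsive noise,
minimal error, adaptive algorithm, lower bound, multilevel Monte Carlo.}

\section{Introduction}
The subject of this paper is the best order of convergence that a numerical
method can attain for the stochastic heat equation driven by impulsive space
time noise. Our starting point is the paper \cite{LS} by F.~Lindner and
R.\,L.~Schilling on the linear equation
\[
dX_t+AX_t\,dt=Q^{1/2}\,dZ_t,
\]
where $Z$ is an impulsive cylindrical process. They show that finite elements
combined with a $\theta$-method achieve the weak order known from the Gaussian
case \cite{DP}. More general noises and nonlinear coefficients are treated in
\cite{KLS}, \cite{AL}, \cite{CHLW}. These papers analyse a given scheme on a
deterministic discretization. They leave open whether a method can profit from
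the fact that the noise consists of jumps, and where the limit for all methods
lies.

We answer both questions for the strong error, which controls the weak error
for Lipschitz test functions and the cost of multilevel Monte Carlo methods.
We consider
\begin{equation}\label{spde}
\partial_tu=\Delta u+\sigma(u)\dot Z,\qquad u(0,\cdot)=u_0,
\qquad (t,x)\in(0,1]\times\T^d,
\end{equation}
where $\sigma$ and $u_0$ are Lipschitz continuous. The noise is white in time
and space, and its jump size intensity is symmetric and behaves like
$|z|^{-1-\alpha}dz$ near the origin. We allow all
\[
0<\alpha<q_*:=\min(2,1+2/d).
\]

For Gaussian white noise and $d=1$, finite differences on $N$ space time cells
have strong error $N^{-1/6}$ \cite{Gy}. Davie and Gaines \cite{DG} proved for
$\sigma(u)=u$ that other linear functionals of the noise do not give a better
order; see \cite{MGR} for further lower bounds with Gaussian noise. For L\'evy
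white noise and $d=1$, finite differences are shown in \cite{CDH} to have
almost the order $1/6$ as well. The work closest to ours is that of Chen, Chong
and Kl\"uppelberg \cite{CCK}, who discard the small jumps and solve the
remaining equation exactly. In terms of the number $N$ of retained jumps, their
estimate gives every order below $1/\alpha-1/q_*$. To our knowledge, no lower
bound valid for all algorithms has been available for \eqref{spde}.

Our algorithms receive the $N$ largest jumps and may then ask for $N$ integrals
$\int f\,dZ$ with arbitrary Borel integrands. We prove that the optimal orders
for non-adaptive and for adaptive integrands are
\begin{equation}\label{orders}
\rn=\frac1\alpha-\frac d{d+2},\qquad
\ra=\rn+\frac1\alpha-\frac1{q_*}
=\begin{cases}\frac2\alpha-\frac56,&d=1,\\[2pt] 2\rn,&d\ge2.\end{cases}
\end{equation}
The upper bounds (Theorem~\ref{upper}) hold for every Lipschitz $\sigma$. For
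$d\ge2$ the non-adaptive one is essentially the bound of \cite{CCK}. The lower
bounds (Theorem~\ref{lower}) hold for $\sigma(u)=u$ and all $d$ and $\alpha$,
and they match up to a factor $N^\delta$ with arbitrary $\delta>0$. For $d=1$
and $\alpha>3/2$ the adaptive lower bound extends, in mean square, to general
$C^1$ coefficients (Appendix~\ref{AppB}). If $d=1$ and $\alpha\uparrow2$, both
orders tend to the Davie--Gaines exponent $1/6$. At $\alpha=3/2$, an Euler
scheme on a locally refined mesh has order $1/2$, whereas the bounds of
\cite{CCK} and \cite{CDH} give $1/6$. The consequence for weak approximation
is Corollary~\ref{weak}.

The reason for the gain is that an adaptive method can resolve every
interaction in which a large jump takes part. Only interactions between two
small jumps remain, and these are of second order. The main difficulty is to
show that no algorithm can resolve them. In contrast to the Gaussian case, the
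law of $Z$ given some of its integrals is not tractable. Moreover, for $d\ge2$
the solution has no second moment, and the error comes from a few very close
pairs of small jumps, which an adaptive method might try to locate. We split
off a family of jumps with Gaussian sizes, in the spirit of Nummelin's
splitting \cite{Nu}, and show that $N$ adaptive integrals cannot detect a pair
inserted into this family (Lemma~\ref{hide}). We use the classical description
of adaptive information under a Gaussian measure \cite{TWW} and an entropy
argument of the kind familiar from adaptive sensing \cite{ACD}.

For ordinary stochastic differential equations, time grids containing the large
jumps are standard, cf.\ \cite{PB}, and they have been combined with multilevel
Monte Carlo in \cite{DH}. An ordinary equation for which adaption improves the
order is given in \cite{HH}. For \eqref{spde} it is not enough to insert the
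large jumps into the grid, since Theorem~\ref{lower} limits such methods to the
order $\rn$. Our mesh is refined around each large jump, both before and after
it occurs.

\section{Impulsive white noise}\label{noise}
Let $\T^d=\R^d/\mathbb Z^d$ and $\D=(0,1]\times\T^d$, with generic element
$\xi=(t,x)$. Let $\nu$ be a symmetric measure on $\R\setminus\{0\}$ such that,
for some $\alpha\in(0,q_*)$,
\begin{equation}\label{U}
\int z^2\,\nu(dz)<\infty,\qquad
\nu(|z|>r)\le Cr^{-\alpha}\quad(0<r\le1).
\end{equation}
For the lower bounds we also require that, for some $c_0,z_0>0$,
\begin{equation}\label{L}
\nu(dz)\ge c_0|z|^{-1-\alpha}\,dz\qquad\text{on }\{0<|z|\le z_0\}.
\end{equation}

\begin{ex}
Both conditions hold for the truncated stable intensity
$|z|^{-1-\alpha}\one_{\{|z|\le z_0\}}dz$ considered in \cite{LS}, and for the
tempered stable intensity $|z|^{-1-\alpha}e^{-|z|}dz$.
\end{ex}

We call an exponent $q$ \emph{admissible} if
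\[
\max\Big(\alpha,\frac{d+2}{d+1}\Big)<q<1+\frac2d\quad\text{and}\quad q\le2 .
\]
The supremum of these exponents is $q_*$, and $q=2$ is admissible if $d=1$.
From now on $q$ is admissible, $q'=q/(q-1)$ and $\beta:=d+2-dq\in(0,q)$. By
\eqref{U} we have $\int|z|^q\nu(dz)<\infty$ and
\begin{equation}\label{small}
\int_{|z|\le r}|z|^q\,\nu(dz)\le Cr^{q-\alpha},\qquad 0<r\le1.
\end{equation}

Let $(\xi_j,z_j)$, $\xi_j=(t_j,x_j)$, be the points of a Poisson random measure
on $\D\times\R$ with intensity $d\xi\,\nu(dz)$. For every Borel function
$f:\D\to\R$ we set, path by path,
\[
Z(f):=\lim_{n\to\infty}\sum_{|z_j|>2^{-n}}f(\xi_j)z_j
\]
if the limit exists in $\R$, and $Z(f):=0$ otherwise. If $f$ is a predictable
random field with $\int|f|^q<\infty$ a.s., then the limit exists a.s.\ and
equals the stochastic integral. This follows from localization, \eqref{small}
and the Borel--Cantelli lemma; no compensator appears because $\nu$ is
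symmetric.

We use two tools. The first is the \emph{Mecke formula}
\cite[Chapter~4]{LP}: the expectation of a sum over $m$-tuples of distinct
Poisson points is the $m$-fold integral, against the intensity, of the expected
summand, with the $m$ integration points added to the configuration.

The second tool is conditioning on everything but the signs. Let $\mathcal J$
be a $\sigma$-algebra which contains the information on all $(\xi_j,|z_j|)$ and
is independent of the signs of the $z_j$. Write
$\E'=\E[\,\cdot\,|\mathcal J]$. A family $(v_k)$ is \emph{non-anticipating} if
$v_k$ depends only on $\mathcal J$ and on the signs of the $z_j$ with
$t_j<t_k$. Adding the terms in chronological order and using
$|a+b|^q+|a-b|^q\le2|a|^q+2|b|^q$, we get for such families
\begin{equation}\label{sign}
\E'\Big|\sum_jv_jz_j\Big|^q\le\sum_j|z_j|^q\,\E'|v_j|^q .
\end{equation}
If the right hand side is finite, the series converges unconditionally in the
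conditional $L^q$-space.

\section{Notation, assumptions and preliminary results}
We write $\|\cdot\|_q$ for the norm of $L^q(\wP)$. Positive constants $c,C$ may
change from line to line and never depend on discretization parameters.

For $\zeta=(t,x)\in\R\times\T^d$ let $|\zeta|=\max(|t|^{1/2},|x|_\infty)$, where
$|x|_\infty$ is the maximum distance to $0$ on the torus. A \emph{box of size}
$h=2^{-k}$ is the product of an interval $(ih^2,(i+1)h^2]\subset(0,1]$ and a
half-open dyadic cube of side $h$. It has volume $h^{d+2}$. Boxes with the same
time interval form a \emph{slab}.

Let $p$ be the heat kernel on $\T^d$, with $p(t,x)=0$ for $t\le0$. It is smooth
off the origin, and
\begin{equation}\label{kernel}
|\partial_t^i\partial_x^\gamma p(\zeta)|\le C_{i,\gamma}
|\zeta|^{-d-2i-|\gamma|},\qquad 0<|\zeta|\le2 .
\end{equation}
In particular $p\le CG$, where $G(\zeta):=|\zeta|^{-d}\one_{\{t>0\}}$ is
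$q$-integrable. For every $A>0$ there is a constant $C_A$ such that, for all
$m$,
\begin{equation}\label{chain}
\sup_{\xi\in\D}\int_{\D^m}G(\xi-\zeta_m)^q\,G(\zeta_m-\zeta_{m-1})^q\cdots
G(\zeta_2-\zeta_1)^q\,d\zeta\le C_AA^{-m}.
\end{equation}
Indeed, the left hand side is at most
$e^\lambda(\int_\D e^{-\lambda t}G^q)^m$ for every $\lambda>0$.

For sets $a,a'\subset\D$ and $h>0$ put
\[
\up(a,a'):=\inf_{\xi\in a,\ \xi'\in a'}p(\xi-\xi'),\qquad
\omega_h(\zeta):=|\zeta|^{-d}\min(1,h/|\zeta|).
\]
Then $\up(a,a')=0$ unless every point of $a'$ is strictly earlier than every
point of $a$. If $a\ni\xi$ and $a'\ni\xi'$ are singletons or boxes of size at
most $h$, then
\begin{equation}\label{omega}
0\le p(\xi-\xi')-\up(a,a')\le C\omega_h(\xi-\xi'),\qquad
\int_{|\zeta|\le1}\omega_h(\zeta)^q\,d\zeta\le Ch^\beta .
\end{equation}
The first bound follows from \eqref{kernel}, by the mean value theorem if
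$|\xi-\xi'|\ge4h$ and directly otherwise. The second uses $0<\beta<q$.

Let $\sigma$ and $u_0$ be Lipschitz continuous. Then
$u^0(t,x):=e^{t\Delta}u_0(x)$ is Lipschitz continuous with respect to
$|\cdot|$. Since $p$ and $z$ are $q$-integrable, the mild form of \eqref{spde},
\begin{equation}\label{mild}
u(\xi)=u^0(\xi)+Z\big(p(\xi-\cdot)\,\sigma(u)\big),\qquad \xi\in\D,
\end{equation}
has a unique predictable solution with $\sup_\xi\|u(\xi)\|_q<\infty$, see
\cite{SLB} and \cite[Theorem~3.1]{Ch}. It is obtained by Picard iteration, and
the bound depends on $\nu$ only through a bound for $\int|z|^q\nu(dz)$. We fix
$\xi_*=(1,x_*)$ and want to approximate
\[
F:=u(\xi_*).
\]

An \emph{algorithm of cost $N$} first receives the list $J_N$ of the $N$ points
$(\xi_j,z_j)$ with the largest $|z_j|$. Ties are broken by time, and all points
are listed if there are fewer than $N$. It then asks the \emph{queries}
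\[
y_k=Z(f_k),\qquad f_k=f_k(J_N,y_1,\dots,y_{k-1};\,\cdot\,),\qquad k=1,\dots,N,
\]
and returns $\hat F=\hat F(J_N,y_1,\dots,y_N)$. All these maps are arbitrary
Borel maps. The algorithm is \emph{non-adaptive} if $f_1,\dots,f_N$ are fixed
functions on $\D$. We denote by $e_N^{\rm ad}$ the infimum of $\E|F-\hat F|$
over all algorithms of cost $N$, and by $e_N^{\rm non}$ the infimum over the
non-adaptive ones. By Fubini's theorem, independent randomization does not
decrease these numbers.

\section{Approximation schemes}\label{schemes}
Let $h=2^{-k}\le1/2$ and
\[
N:=h^{-(d+2)},\qquad\epsilon:=N^{-1/\alpha}.
\]
A jump is \emph{large} if $|z_j|>\epsilon$, and \emph{small} otherwise. The
number of large jumps is Poisson distributed with mean at most $CN$. We write
$Z_\epsilon(f):=Z(f)-\sum_{|z_j|>\epsilon}f(\xi_j)z_j$. It is convenient to
treat $\xi_*$ as one more large jump, with index $*$ and $z_*:=1$. It has no
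influence on the others since it occurs at the final time.

A \emph{mesh} is a finite partition of $\D$ into boxes, called cells. Its
\emph{atoms} are the cells $a$, with centre $\xi_a$ and increment
$\Delta_a:=Z_\epsilon(\one_a)$, and the singletons $a=\{\xi_j\}$ of the large
jumps, with $\xi_a:=\xi_j$ and $\Delta_a:=z_j$. The Euler scheme is the
explicit recursion
\begin{equation}\label{euler}
U_a=u^0(\xi_a)+\sum_{a'}\up(a,a')\,\sigma(U_{a'})\,\Delta_{a'},
\end{equation}
and its output is $U_{\{\xi_*\}}$.

\medskip\noindent\textbf{Uniform mesh.} $F_h^{\rm u}$ is the output of
\eqref{euler} when all cells have size $h$.

\medskip\noindent\textbf{Graded mesh.} Put
$\varrho(z):=\min(|z|,1)^{\alpha/(d+2)}$, so that $\varrho(\epsilon)=h$. Start
from the uniform mesh. As long as there is a cell $a$, of size $h_a$, with
\begin{equation}\label{split}
h_a>h^{q/\beta}\quad\text{and}\quad
h_a>\frac{h}{\varrho(z_j)}\operatorname{dist}(a,\xi_j)
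\quad\text{for some large }j,
\end{equation}
split it into boxes of size $h_a/2$. $F_h^{\rm g}$ is the output of
\eqref{euler} on the resulting mesh.

\medskip\noindent\textbf{Weighted increments.} For small $\alpha$ we use more
general integrands. Take the uniform mesh and let $a(\xi)$ be the cell
containing $\xi$. In the following formulas $j,k$ are large and $a$ is a cell:
\begin{equation}\label{weighted}
\begin{aligned}
v(\xi)&=u^0(\xi)+\sum_jp(\xi-\xi_j)\sigma(U_j)z_j+\sum_a\up(a(\xi),a)Y_a,
\qquad Y_a=Z_\epsilon\big(\one_a\sigma(v)\big),\\
U_k&=u^0(\xi_k)+\sum_jp(\xi_k-\xi_j)\sigma(U_j)z_j
+Z_\epsilon\big(p(\xi_k-\cdot)\sigma(v)\big).
\end{aligned}
\end{equation}
Compute $U_k$ at time $t_k$, and $Y_a$ at the end of the time interval of $a$.
Then \eqref{weighted} is an explicit recursion with one query for each cell and
each large jump. Given the large jumps, its integrands are predictable. They
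are a.s.\ $q$-integrable, as they have finitely many distinct singularities of
order $|\cdot|^{-d}$. We set $F_h^{\rm w}:=U_*$.

\section{Error estimate}
All three schemes modify the kernel by which one jump acts on another. The
graded mesh depends on future jumps, so the usual Gronwall argument does not
apply to it. We use a contraction with random weights instead.

\medskip\noindent\textbf{Assumptions:}
\begin{itemize}
\item $K_{kj}$ and $\bar u^0_k$ are $\mathcal J$-measurable. Here $j$ runs
through all jumps, and $k$ through all jumps and $*$.
\item There are a constant $C_0$ and deterministic functions $\Omega$,
$\Omega_0$, with $\Omega_0$ bounded, such that
\begin{gather*}
|K_{kj}|\le C_0G(\xi_k-\xi_j),\qquad
|p(\xi_k-\xi_j)-K_{kj}|\le\Omega(\xi_k-\xi_j,|z_k|,|z_j|),\\
|u^0(\xi_k)-\bar u_k^0|\le\Omega_0(|z_k|).
\end{gather*}
\end{itemize}

\begin{thm}\label{error}
Under these assumptions the system
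\begin{equation}\label{system}
\bar u_k=\bar u_k^0+\sum_jK_{kj}\,\sigma(\bar u_j)z_j
\end{equation}
has a non-anticipating solution with
\[
\E|F-\bar u_*|^q\le C\int\Big\{\Omega_0(|z|)^q+\int\!\!\int_\D
\Omega(\zeta,|z|,|z'|)^q\,d\zeta\,\nu(dz')\Big\}\,(\nu+\delta_1)(dz).
\]
\end{thm}

\begin{proof}
Let $L>0$ be a Lipschitz constant of $\sigma$, let $\Lambda:=(2C_0L)^q$, and
define
\[
w(\xi):=\sum_{m\ge0}\Lambda^{m+1}\sum_{j_1,\dots,j_m}
G(\xi_*-\xi_{j_m})^q\cdots G(\xi_{j_1}-\xi)^q\,|z_{j_1}\cdots z_{j_m}|^q,
\]
where the term with $m=0$ is $\Lambda G(\xi_*-\xi)^q$. Note that $w(\xi)$
depends only on jumps later than $\xi$. The Mecke formula and \eqref{chain}
give $\int_\D\E w(\xi)\,d\xi\le C$. Hence the weights $w_j:=w(\xi_j)$ and
$w_*:=1$ are a.s.\ positive and finite. They satisfy
\begin{equation}\label{weights}
\Lambda\sum_kw_k|z_k|^qG(\xi_k-\xi_j)^q=w_j .
\end{equation}
Conditionally on $\mathcal J$, consider the Banach space of non-anticipating
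families with finite norm $[v]$, where
\[
[v]^q:=\sum_kw_k|z_k|^q\,\E'|v_k|^q .
\]
Let $\Phi(\bar u)$ denote the right hand side of \eqref{system}. By
\eqref{sign} and \eqref{weights}, $\Phi$ maps this space into itself and
$[\Phi(v)-\Phi(v')]\le\frac12[v-v']$. Let $\bar u$ be its fixed point.

Since $w(\xi)$ and $u(\xi)$ are independent, the family $u_k:=u(\xi_k)$
satisfies $\E[u]^q<\infty$. By the Mecke formula, \eqref{mild} holds a.s.\ at
all the points $\xi_k$. Therefore
\[
\E'|F-\bar u_*|^q\le2^q[u-\Phi(u)]^q\le C\sum_kw_k|z_k|^q
\Big\{\Omega_0(|z_k|)^q+\sum_{t_j<t_k}\Omega(\xi_k-\xi_j,|z_k|,|z_j|)^q
|z_j|^q\,\E'|\sigma(u_j)|^q\Big\}.
\]
Take expectations and apply the Mecke formula to $k$ and $j$. The factor $w_k$
depends on the noise after $t_k$, and $u_j$ on the noise before $t_j<t_k$, so
their expectations factorize. The bounds on $\int\E w$ and
$\sup_\xi\E|\sigma(u(\xi))|^q$ give the assertion. The index $k=*$ produces
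$\delta_1$.
\end{proof}

\section{Order of convergence}
Recall the exponents \eqref{orders}.

\begin{thm}\label{upper}
Assume \eqref{U}, let $\sigma$ and $u_0$ be Lipschitz continuous, and let $q$
be admissible. With $N=h^{-(d+2)}$ we have
\begin{align}
\|F-F_h^{\rm u}\|_q&\le CN^{-\rn},\label{up1}\\
\|F-F_h^{\rm w}\|_q&\le CN^{-(1/\alpha-1/q)}N^{-\rn},\label{up2}\\
\|F-F_h^{\rm g}\|_q&\le CN^{-(1/\alpha-1/q)}
\big(N^{-\rn}+N^{-1/(d+2)}\big)\log N.\label{up3}
\end{align}
For every $k$, the number of atoms of the graded mesh has $L^k$-norm at most
$C_kN\log^2N$. Moreover, for all $N\ge1$ and $\delta>0$,
\[
e_N^{\rm non}\le CN^{-\rn},\qquad e_N^{\rm ad}\le C_\delta N^{-\ra+\delta}.
\]
\end{thm}

\begin{proof}
Let $a_j$ be the singleton $\{\xi_j\}$ if $j$ is large, and the cell containing
$\xi_j$ if $j$ is small. For the Euler scheme take $K_{kj}=\up(a_k,a_j)$ and
$\bar u_k^0=u^0(\xi_{a_k})$. Then $\bar u_k$ depends on $k$ only through $a_k$,
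and \eqref{system} becomes \eqref{euler}. For the weighted scheme take
$\bar u^0_k=u^0(\xi_k)$, and $K_{kj}=\up(a_k,a_j)$ if both $j$ and $k$ are
small, $K_{kj}=p(\xi_k-\xi_j)$ otherwise. Induction along the finitely many
query times shows that $\bar u_k=v(\xi_k)$ for small $k$ and $\bar u_k=U_k$ for
large $k$. So Theorem~\ref{error} applies to all three schemes. We shall use
\eqref{small}, \eqref{omega} and the identities
\[
\epsilon^{q-\alpha}=N^{-q(1/\alpha-1/q)},\qquad
\epsilon^{q-\alpha}h^\beta=N^{-q\rn}.
\]

(i) For $F_h^{\rm u}$ we may take $\Omega_0=Ch\one_{\{|z|\le\epsilon\}}$ and
$\Omega=C\omega_h\one_{\{\min(|z|,|z'|)\le\epsilon\}}$. The resulting bound is
$C\epsilon^{q-\alpha}h^\beta$, which is \eqref{up1}.

(ii) For $F_h^{\rm w}$ we may take $\Omega_0=0$ and
$\Omega=C\omega_h\one_{\{\max(|z|,|z'|)\le\epsilon\}}$. The bound is
$C\epsilon^{2(q-\alpha)}h^\beta$, which is \eqref{up2}.

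(iii) For $F_h^{\rm g}$, the term $\Omega_0$ contributes
$C\epsilon^{q-\alpha}h^q$. Pairs of small jumps contribute
$C\epsilon^{2(q-\alpha)}h^\beta$, and pairs of large jumps contribute nothing.
Consider a large jump of size $z$ and a small jump at distance $|\zeta|$ from
it, in either time order, and write $\varrho=\varrho(z)$. By \eqref{split}, the
cell of the small jump has size at most
$H(\zeta):=\max\{h^{q/\beta},h\min(1,|\zeta|/\varrho)\}$. So we may take
$\Omega=C\omega_{H(\zeta)}(\zeta)$, and
\[
\int\Omega^q\,d\zeta\le Ch^q
+C\Big(\frac h\varrho\Big)^q\int_{|\zeta|\le\varrho}|\zeta|^{-dq}d\zeta
+Ch^q\int_{|\zeta|>\varrho}|\zeta|^{-(d+1)q}d\zeta
\le Ch^q\varrho^{\beta-q}.
\]
For $y\in[\epsilon,1]$, the integral of $|z|^q\varrho(z)^{\beta-q}\nu(dz)$ over
$\{y<|z|\le2y\}$ is at most $Cy^{q-\alpha}\varrho(y)^{\beta-q}$. This is a
power of $y$, so it is largest at $y=1$ or at $y=\epsilon$. Hence
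\[
\int_{|z|>\epsilon}|z|^q\varrho(z)^{\beta-q}(\nu+\delta_1)(dz)
\le C\big(1+\epsilon^{q-\alpha}h^{\beta-q}\big)\log N .
\]
The small jump gives a further factor $C\epsilon^{q-\alpha}$. Altogether
$\E|F-F_h^{\rm g}|^q\le
C\epsilon^{q-\alpha}(h^q+\epsilon^{q-\alpha}h^\beta)\log N$, which implies
\eqref{up3}.

(iv) The graded mesh involves $O(\log N)$ sizes. For each size, a large jump
$j$ causes at most $C(\varrho(z_j)/h)^{d+2}=CN\min(|z_j|,1)^\alpha$ splittings.
The sum of $\min(|z_j|,1)^\alpha$ over the large jumps is a Poisson sum with
terms at most $1$ and mean $O(\log N)$. Its $L^k$-norms are therefore
$O(\log N)$, and the bound on the number of atoms follows.

(v) Let $C_1$ be a large integer. If $J_{C_1N}$ consists of $C_1N$ large jumps,
return $0$. This has probability at most $e^{-cN}$, so by H\"older's inequality
it adds an exponentially small error. Otherwise all large jumps are known.
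Then $F_h^{\rm u}$ needs only the non-adaptive queries $Z(\one_a)$, and
$F^{\rm w}_h$ needs $O(N)$ adaptive queries. It remains to choose $q$ close to
$q_*$.
\end{proof}

By \eqref{up3}, the graded Euler scheme attains every order below
\[
r_{\rm g}:=\min\Big(\rn,\frac1{d+2}\Big)+\frac1\alpha-\frac1{q_*},
\]
and $r_{\rm g}=\ra$ if $\alpha\ge(d+2)/(d+1)$. We now count operations. We
charge one unit for an arithmetic operation, for a value of $\sigma$, $u^0$,
the test function or a derivative of $p$, and for generating a jump or an
increment $\Delta_a$. Appendix~\ref{AppA} shows that, for every $\delta>0$, a
variant of $F_h^{\rm g}$ satisfies \eqref{up3} up to a factor $N^\delta$ and
has expected cost $O(N^{1+\delta})$.

\begin{cor}\label{weak}
In the setting of Theorem~\ref{upper}, let $\varphi:\R\to\R$ be Lipschitz
continuous, and bounded if $d\ge2$. For every $\delta>0$, $\E\varphi(F)$ can be
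computed with root mean square error $\mathrm{tol}$ at expected cost
\[
O\big(\mathrm{tol}^{-2-(1/r_{\rm g}-q_*)^+-\delta}\big).
\]
This is $O(\mathrm{tol}^{-2-\delta})$ for $d=1$, $\alpha\le3/2$ and for $d=2$,
$\alpha\le4/3$.
\end{cor}

\begin{proof}
We use the multilevel estimator of \cite{Gi}. The graded mesh for $h/2$ refines
the one for $h$, and each coarse increment is a sum of fine increments and
jumps. So consecutive levels can be generated jointly. Up to factors $N^\delta$,
the level with parameter $N$ has cost $N$ and bias $N^{-r_{\rm g}}$. Its
correction has variance $N^{-q_*r_{\rm g}}$, because
$|\varphi(x)-\varphi(y)|^2\le C|x-y|^q$ (with $q=2$ if $d=1$). We stop at
$N_{\max}\approx\mathrm{tol}^{-1/r_{\rm g}}$. The usual choice of sample sizes
gives the cost
$\mathrm{tol}^{-2}\big(\sum N^{(1-q_*r_{\rm g})/2}\big)^2+N_{\max}$, where the
sum runs over the levels. Since $q_*\le2$, this is the assertion.
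\end{proof}

\section{Optimality of the orders}\label{sec:lower}
\textbf{Assumptions:}
\begin{itemize}
\item The jump size intensity satisfies \eqref{U} and \eqref{L}.
\item $\sigma(u)=u$ and $u_0=1$.
\end{itemize}

\begin{thm}\label{lower}
Under these assumptions, for every $\delta>0$ there is $c>0$ such that for all
$N\ge1$
\[
e_N^{\rm non}\ge cN^{-\rn-\delta},\qquad e_N^{\rm ad}\ge cN^{-\ra-\delta}.
\]
\end{thm}

The proof uses two lemmas on the random measure
\begin{equation}\label{W}
W=s\sum_{i=1}^ng_i\delta_{\eta_i}.
\end{equation}
Here $s>0$, $\eta=(\eta_1,\dots,\eta_n)$ is a Poisson process on $\D$ with
intensity $M$, listed in random order, and the $g_i$ are independent standard
normal variables. For a function $f$ on $\D$ we write
$\vec f=(f(\eta_i))_{i\le n}\in\R^n$.

A \emph{strategy of length $N$}, applied to a finite signed point measure
$\mu$, produces the answers $Y(\mu)=(\mu(f_1),\dots,\mu(f_N))$, where $f_k$
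depends in a Borel way on the earlier answers. Fix $\eta$ and apply the
Gram--Schmidt procedure to the $f_k$ with respect to
$\langle\vec f,\vec f'\rangle$. This gives functions $\phi_k$, determined by the
first $k-1$ answers. We put $\phi_k=0$ if the residual vanishes on $\eta$. For
$\mu=W$ the first $k$ answers carry the same information as
$\gamma_l:=\langle\vec\phi_l,g\rangle$, $l\le k$. By induction, the conditional
law of $g$ given these answers is Gaussian with mean and covariance
\[
m_k=\sum_{l\le k}\gamma_l\vec\phi_l,\qquad
P_k=I-\sum_{l\le k}\vec\phi_l\vec\phi_l^{\,\top}.
\]
In particular, $\gamma_k$ is standard normal given the past whenever
$\phi_k\ne0$.

\begin{lem}\label{quad}
Let $D=D(\eta)$ be a symmetric $n\times n$ matrix with trace zero and operator
norm $\|D\|$. For every strategy of length $N$,
\[
\big\|\E\big[\langle g,Dg\rangle\,\big|\,\eta,Y(W)\big]\big\|_2^2
\le6N\,\E\|D\|^2 .
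\]
\end{lem}

\begin{proof}
Fix $\eta$. The conditional expectation after $k$ answers is
$X_k=\langle m_k,Dm_k\rangle+\operatorname{Tr}(DP_k)$, and $X_0=0$. With
$v_k:=P_kDm_k$ we have
\[
X_k-X_{k-1}=(\gamma_k^2-1)\langle\vec\phi_k,D\vec\phi_k\rangle
+2\gamma_k\langle\vec\phi_k,v_{k-1}\rangle,\qquad
v_k=P_kv_{k-1}+\gamma_kP_kD\vec\phi_k .
\]
The second identity gives
$\E|v_k|^2\le\E|v_{k-1}|^2-\E\langle\vec\phi_k,v_{k-1}\rangle^2+\|D\|^2$.
Summing, we get $\sum_k\E\langle\vec\phi_k,v_{k-1}\rangle^2\le N\|D\|^2$. The
first identity now yields $\E X_N^2\le2N\|D\|^2+4N\|D\|^2$.
\end{proof}

\begin{lem}\label{hide}
Consider a strategy of length $N\le M$ and put $\lambda:=(N/M)^{1/3}$. There is
a function $\pi\ge0$ with $\int_\D\pi\le3\lambda$ such that, for all
$\zeta_1,\zeta_2\in\D$ and $b_1,b_2\in\R$, the total variation distance between
the laws of $Y(W)$ and $Y(W+sb_1\delta_{\zeta_1}+sb_2\delta_{\zeta_2})$ is at
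most
\[
\lambda(|b_1|+|b_2|)+\pi(\zeta_1)+\pi(\zeta_2).
\]
\end{lem}

\begin{proof}
Say that a list of queries \emph{sees} $\zeta$ if some $f$ in its linear span
satisfies $|f(\zeta)|>\lambda|\vec f\,|$. Let $\pi(\zeta)$ be the probability
that the queries of the run on $W$ see $\zeta$.

Fix $\eta$ and compare the runs on $W$ and on the perturbed measure. Abort a
run as soon as its queries see $\zeta_1$ or $\zeta_2$, before the last of them
is answered. Consider a step before this happens. If the Gram--Schmidt residual
vanishes on $\eta$, it vanishes at $\zeta_1$ and $\zeta_2$ as well. The answer
is then the same function of the earlier answers in both runs. Otherwise the
new information $\mu(\phi_k)/s$ is conditionally normal with variance $1$. Its
mean is $0$ in the first run and $b_1\phi_k(\zeta_1)+b_2\phi_k(\zeta_2)$ in the
second. Testing with $f=\sum_k\phi_k(\zeta_i)\phi_k$ shows that
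$\sum_k\phi_k(\zeta_i)^2\le\lambda^2$, where the sums run over the answered
queries. By the chain rule, the relative entropy of the laws of the two aborted
runs is at most $\lambda^2(|b_1|+|b_2|)^2/2$. By Pinsker's inequality their
total variation distance is at most $\lambda(|b_1|+|b_2|)$. Adding the
probability that the first run is aborted and averaging over $\eta$, we obtain
the asserted bound.

To estimate $\int\pi$, make the same comparison for a single point $\zeta$,
uniformly distributed on $\D$, and a standard normal $b$. It shows that
$\int\pi$ exceeds the probability that the run on $W+sb\delta_\zeta$ sees
$\zeta$ by at most $\lambda$. Let $\Pi$ be the orthogonal projection of
$\R^{n+1}$ onto the span of the vectors $(\vec f_k,f_k(\zeta))$ of that run. If
the run sees $\zeta$, then $\Pi_{n+1,n+1}\ge\lambda^2/2$. Given $n$, the pairs
$(\eta_1,g_1),\dots,(\eta_n,g_n),(\zeta,b)$ are exchangeable, and the queries do
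not depend on their order. Since $\operatorname{Tr}\Pi\le N$, we get
\[
\E\,\Pi_{n+1,n+1}\le N\,\E(n+1)^{-1}\le N/M=\lambda^3 .
\]
By Markov's inequality the run sees $\zeta$ with probability at most
$2\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Fix $\delta\in(0,1)$ and an algorithm of cost $N$ with error
$e=\E|F-\hat F|$. As the minimal errors are monotone, we may assume that $N$ is
large. Put
\[
M:=N^{1+\delta},\qquad s:=(c_0/M)^{1/\alpha},\qquad\vartheta:=s\log N .
\]
We show that $e\ge cN^{-\delta}M^{-r}$, with $r=\rn$ or $r=\ra$ respectively.
This suffices since $\delta$ is arbitrary.

\medskip\noindent\emph{Step 1: Jumps with Gaussian sizes.}
Let $\mathcal N_s$ be the centred normal law with variance $s^2$. Since
$|x|^{1+\alpha}e^{-x^2/2}\le\sqrt{2\pi}$, we have
$M\mathcal N_s(dz)\le c_0|z|^{-1-\alpha}dz$. By \eqref{L},
$\nu':=\nu-M\mathcal N_s|_{[-\vartheta,\vartheta]}$ is a nonnegative measure.
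Let $Z'$ be a noise with jump size intensity $\nu'$, and let $W$ be as in
\eqref{W} and independent of $Z'$. The jump size intensity of $Z^*:=Z'+W$ has a
$q$-th moment bounded uniformly in $N$. We realize $Z$ by deleting from $Z^*$
the jumps of $W$ with $|sg_i|>\vartheta$.

Let $\mathcal E$ be the event that nothing is deleted and that $Z'$ has at
least $N$ jumps of modulus greater than $\vartheta$. As
$\nu'(|z|>\vartheta)\ge cM(\log N)^{-\alpha}$, the probability of
$\mathcal E^c$ decays faster than every power of $N$.

Let $Z^\tau$ consist of the jumps of $Z'$ of modulus greater than
$\tau\in(0,\vartheta)$. Let $F^*$ and $F^\tau$ be the values at $\xi_*$ of the
solutions driven by $Z^*$ and by $Z^\tau+W$. Theorem~\ref{error}, with
$K_{kj}=0$ for the omitted jumps, shows that $F^\tau\to F^*$ in $L^q$ as
$\tau\to0$. The same approximation applies to $F$, so $F=F^*$ on $\mathcal E$.
Let $A$ be a large constant and fix $\tau$ with $\|F^*-F^\tau\|_q\le N^{-A}$.

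Run the algorithm with the $N$ largest jumps of $Z'$ and the answers $Z^*(f_k)$.
Let $\hat F^*$ be its output, truncated to $[-N^A,N^A]$. Note that $Z^*(f)$ is
determined by $Z'$, $f$ and $W(f)$. So, given $Z'$, the variable $\hat F^*$ is
a function of the answers of a strategy of length $N$ applied to $W$. On
$\mathcal E$ it is the truncation of $\hat F$, whence
\[
\E|F^*-\hat F^*|\one_{\mathcal E}\le e+CN^{-A(q-1)}.
\]

Suppose that a random variable $Q$ satisfies
\begin{equation}\label{test}
\E[\hat F^*Q]=0,\qquad\|Q\|_k\le C_kR\quad\text{for all }k,
\end{equation}
where $1\le R\le M$. Write
$\E[F^\tau Q]=\E[(F^\tau-F^*)Q]+\E[(F^*-\hat F^*)Q]$. By H\"older's inequality,
the event $\mathcal E^c\cup\{|Q|>N^\delta R\}$ contributes less than every
power of $N$ to the last term. Hence, if $A$ is large enough,
\begin{equation}\label{dual}
\E[F^\tau Q]\le N^\delta R\,e+s^2 .
\end{equation}
We shall construct $Q$ such that the left hand side is large.

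\medskip\noindent\emph{Step 2: Chains.}
A \emph{chain} is a sequence $(\zeta_1,z_1),\dots,(\zeta_m,z_m)$ of jumps of
$Z^\tau+W$ in chronological order. Iterating the equation gives the finite sum
\begin{equation}\label{expansion}
F^\tau=1+\sum_{\text{chains}}p(\xi_*-\zeta_m)\,p(\zeta_m-\zeta_{m-1})\cdots
p(\zeta_2-\zeta_1)\,z_1\cdots z_m .
\end{equation}
Given everything but the signs, different chains are orthogonal. With
$\psi:=p(\xi_*-\cdot)$, the chain consisting of two jumps at $\xi$ and $\xi'$
has the coefficient
\[
\kappa(\xi,\xi'):=\psi(\xi)p(\xi-\xi')+\psi(\xi')p(\xi'-\xi).
\]
If $B$ runs through the boxes of size $\ell$, then
\begin{equation}\label{main}
\sum_B\int_B\int_B\kappa\ge c\ell^2 .
\end{equation}
Indeed, $\int_Bp(\xi-\xi')\,d\xi'\ge c\ell^2$ for $\xi$ in the later half of
$B$, and $\psi$ has integral $1/2$ over the union of these halves.

Below, $B$ denotes a box of a size $\ell$ still to be chosen, and $n_{\max}$ is
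the largest number of points $\eta_i$ in such a box. We also use the coarser
uniform mesh of cells $a$ of size $h$, where $h^{-(d+2)}\asymp N$. We abbreviate
$\up(\xi,\xi'):=\up(a(\xi),a(\xi'))$. This vanishes if the two cells lie in the
same slab.

\medskip\noindent\emph{Step 3: Non-adaptive algorithms.}
Choose $\ell^{d+2}\asymp1/M$, so that $\|n_{\max}\|_k\le C_k\log M$. Let $\Pi$
be the orthogonal projection of $\R^n$ onto the span of
$\vec f_1,\dots,\vec f_N$ and of all $\vec\one_a$. It depends only on $\eta$
and has rank at most $CN$. Let $B(\xi)$ be the box containing $\xi$, and put
\[
Q:=\sum_{(\xi,z)}z\,\big\langle(I-\Pi)g,\vec\one_{B(\xi)}\big\rangle,
\]
where the sum runs over the jumps of $Z'$ with $z_0/2<|z|\le z_0$. Given $Z'$
and $\eta$, the output $\hat F^*$ depends only on $\Pi g$. Also, each inner
product is centred normal, with variance at most the number of $\eta_i$ in
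$B(\xi)$. Hence \eqref{test} holds with $R=1$. By orthogonality and the Mecke
formula,
\[
\E[F^\tau Q]=c_1s\int_\D\E\big\langle\vec\kappa_\xi,
(I-\Pi)\vec\one_{B(\xi)}\big\rangle\,d\xi,
\]
where $\kappa_\xi=\kappa(\xi,\cdot)$ and
$c_1=\int_{z_0/2<|z|\le z_0}z^2\,\nu(dz)>0$.

The function $\underline\kappa_\xi(\xi'):=\psi(\xi)\up(\xi,\xi')
+\up(\{\xi_*\},a(\xi'))\,\up(\xi',\xi)$ is constant on cells and vanishes on
$B(\xi)$. So we may replace $\kappa_\xi$ by
$k_\xi:=\kappa_\xi-\underline\kappa_\xi$. By \eqref{main} and H\"older's
inequality,
\[
\frac{\E[F^\tau Q]}{c_1s}\ge cM\ell^2
-\Big(\int\E|\vec k_\xi|^q\,d\xi\Big)^{1/q}
\Big(\E\int|\Pi\vec\one_{B(\xi)}|^{q'}d\xi\Big)^{1/q'}.
\]
Since $q\le2$, the first integral is at most
$M\iint|k_\xi(\xi')|^q\,d\xi'd\xi$, which is at most $CMh^\beta$ by
\eqref{omega}. The vectors $\vec\one_B$ are orthogonal, of length at most
$n_{\max}^{1/2}$, and $q'\ge2$. Therefore
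\[
\int|\Pi\vec\one_{B(\xi)}|^{q'}d\xi
=\ell^{d+2}\sum_B|\Pi\vec\one_B|^{q'}
\le\ell^{d+2}\,n_{\max}^{q'/2}\operatorname{rank}\Pi .
\]
Now $M\ell^2\asymp M^{d/(d+2)}$, and the subtracted term is at most
\[
C\Big(\frac MN\Big)^{1/q}N^{d/(d+2)}\Big(\frac NM\Big)^{1/q'}\log M
=CM^{d/(d+2)}\Big(\frac NM\Big)^{2\left(\frac{d+1}{d+2}-\frac1q\right)}\log M .
\]
This is $o(M^{d/(d+2)})$ because $q>(d+2)/(d+1)$. So \eqref{dual} gives
$e\ge cN^{-\delta}sM^{d/(d+2)}\ge cN^{-\delta}M^{-\rn}$.

\medskip\noindent\emph{Step 4: A part of $F^\tau$ which needs few queries.}
From now on the algorithm is adaptive. Call the jumps of $W$ Gaussian. Define
$\bar F$ by \eqref{expansion} with one change: replace
$p(\zeta_{i+1}-\zeta_i)$ by $\up(\zeta_{i+1},\zeta_i)$ whenever the jump at
$\zeta_{i+1}$ is Gaussian and is not the first Gaussian jump of the chain. Then
$\bar F$ has three properties.
\begin{itemize}
\item[(a)] \emph{No chain with two Gaussian jumps in the same cell contributes
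to $\bar F$.} Indeed, the later of the two lies in the same slab as its
predecessor in the chain.

\item[(b)] $\|F^\tau-\bar F\|_q\le Cs^2M^{2/q}h^{\beta/q}$. By orthogonality
and $q\le2$, $\E|F^\tau-\bar F|^q$ is at most the expected sum over all chains
of the $q$-th powers of their contributions. For chains of length $m$,
telescope the difference of the two products. In each of the at most $m$ terms,
one factor is bounded by $C\omega_h$ and the others by $CG$. The jump following
the distinguished factor is Gaussian, and so is one of the at most $m$ earlier
jumps. In the Mecke formula these two jumps give $(CMs^q)^2$, the other jumps
give $C^m$, and $\omega_h^q$ gives $Ch^\beta$. Applying \eqref{chain} to the two
remaining parts of the chain, we get the bound $Cm^32^{-m}(Ms^q)^2h^\beta$,
which we sum over $m$.

\item[(c)] \emph{Given $Z'$, a strategy of length $O(N)$ applied to $W$
determines $\bar F$.} Let $u^\tau$ be the solution driven by $Z^\tau$ alone.
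For a cell $a$, let $V_a$ be the modified sum over the chains that contain a
Gaussian jump, with $\up(a,a(\zeta_m))$ in place of $p(\xi_*-\zeta_m)$. Cutting
each chain at its last Gaussian jump, we find
\[
V_a=W\big((u^\tau+V_{a(\cdot)})\Gamma_a\big),\qquad
\bar F=u^\tau(\xi_*)+W\big((u^\tau+V_{a(\cdot)})\Gamma_*\big).
\]
Here $\Gamma_a(\xi)$ and $\Gamma_*(\xi)$ are the sums over the possibly empty
chains of jumps of $Z^\tau$ leading from $\xi$ to $a$ and to $\xi_*$. They
depend only on $Z'$, and $\Gamma_a(\xi)=0$ unless $\xi$ lies in an earlier slab
than $a$. So the $V_a$ are obtained slab by slab with one query each, and one
more query gives $\bar F$.
\end{itemize}
Append these queries to those of the algorithm. Let $\mathcal H$ be generated
by $Z'$ and the $O(N)$ answers. Both $\hat F^*$ and $\bar F$ are
$\mathcal H$-measurable.

\medskip\noindent\emph{Step 5: Adaptive algorithms.}
Put $R^2:=M^2\ell^{d+2}$. Choose $\ell$ such that $R^2\asymp M$ if $d=1$, and
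$1\le R\le C$ if $d\ge2$. Let
\begin{equation}\label{Q0}
Q_0:=\sum_BQ_B,\qquad Q_B:=\sum_{i\ne j:\ \eta_i,\eta_j\in B}g_ig_j,\qquad
Q:=Q_0-\E[Q_0|\mathcal H].
\end{equation}
The $Q_B$ are independent and centred, and $\E|Q_B|^k\le C_k(M\ell^{d+2})^2$.
By Rosenthal's inequality $\|Q_0\|_k\le C_kR$, so $Q$ satisfies \eqref{test}.
We have $\E[\bar FQ]=0$ by (c), and $\E[\bar FQ_0]=0$ by (a). Moreover,
$\E[F^\tau Q_0]=s^2M^2\sum_B\int_B\int_B\kappa$. With \eqref{main} and (b) we
obtain
\begin{equation}\label{final}
\begin{aligned}
\E[F^\tau Q]&=\E[F^\tau Q_0]-\E\big[(F^\tau-\bar F)\,\E[Q_0|\mathcal H]\big]\\
&\ge s^2\Big(cM^2\ell^2-CM^{2/q}h^{\beta/q}\,
\big\|\E[Q_0|\mathcal H]\big\|_{q'}\Big).
\end{aligned}
\end{equation}

Let $d=1$ and take $q=2$, so that $\beta=1$. We have $Q_0=\langle g,Dg\rangle$,
where $D$ has zero diagonal and $\|D\|\le n_{\max}$. Lemma~\ref{quad}, applied
given $Z'$, yields $\|\E[Q_0|\mathcal H]\|_2\le CN^{1/2}\log M$. The bracket in
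\eqref{final} is therefore at least
$cM^{4/3}-CMN^{1/3}\log M\ge cM^{4/3}$. By \eqref{dual},
\[
e\ge cN^{-\delta}s^2M^{5/6}\ge cN^{-\delta}M^{-\ra}.
\]

Let $d\ge2$. Consider an $\mathcal H$-measurable variable $\Psi(Z',Y(W))$ with
$|\Psi|\le1$. By the Mecke formula,
\[
\E[\Psi Q_0]=R^2\,\E\Big[b_1b_2\,\Psi\big(Z',
Y(W+sb_1\delta_{\zeta_1}+sb_2\delta_{\zeta_2})\big)\Big].
\]
Here $b_1,b_2$ are standard normal, $(\zeta_1,\zeta_2)$ is uniformly
distributed on $\bigcup_BB\times B$, and these three variables are independent
of each other and of $(Z',W)$. The right hand side vanishes if the two inserted
jumps are removed. Each of $\zeta_1,\zeta_2$ is uniformly distributed on $\D$.
So Lemma~\ref{hide}, applied given $Z'$, yields
$|\E[\Psi Q_0]|\le C(N/M)^{1/3}$. This means that $X:=\E[Q_0|\mathcal H]$
satisfies $\|X\|_1\le CN^{-\delta/3}$. Since all moments of $X$ are bounded,
\[
\E|X|^{q'}\le\|X\|_1^{1/2}\big(\E|X|^{2q'-1}\big)^{1/2}\le CN^{-\delta/6}.
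\]
As $q'<d+2$, the bracket in \eqref{final} is at least
\[
cM^{2d/(d+2)}-CM^{2/q}N^{-\delta/(6(d+2))}.
\]
If $q$ has been chosen close enough to $1+2/d$, depending only on $\delta$ and
$d$, this is at least $cM^{2d/(d+2)}$. By \eqref{dual},
$e\ge cN^{-\delta}s^2M^{2d/(d+2)}\ge cN^{-\delta}M^{-\ra}$.
\end{proof}

\begin{rem}
\begin{itemize}
\item[(i)] For $\alpha<(d+2)/(d+1)$ the order $\ra$ is attained by
\eqref{weighted}. There we count queries only and make no claim about the cost
of simulating them.
\item[(ii)] The lower bounds concern the strong error. We do not claim that the
cost in Corollary~\ref{weak} is optimal when its exponent exceeds $2$.
\item[(iii)] The symmetry of $\nu$ is used throughout. A drift, including the
one created by compensating an asymmetric noise, is not covered.
\end{itemize}
\end{rem}

\appendix
\section{Evaluation of the Euler scheme at almost linear cost}\label{AppA}
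We adapt the standard expansion technique for heat potentials, cf.\ \cite{Ta}.
Fix $\delta>0$, a large integer $m$, and a power of two $\Theta\ge16$ with
$\Theta\asymp N^\delta$. By a smooth dyadic partition of unity, write
$p=\sum_{l\ge0}p_l$ on $\{0<|\zeta|\le1\}$. Here $p_l$ is supported in
$\{2^{-l-1}\le|\zeta|\le2^{-l+1}\}$, vanishes for $t\le0$, and satisfies
\eqref{kernel} uniformly in $l$.

For boxes $B,B'$ of size $2^{-l}/\Theta$, let $\tilde p_l$ on $B\times B'$ be the
Taylor polynomial of degree $m$ of $p_l(\xi-\xi')$ at the pair of centres. It
differs from $p_l(\xi-\xi')$ by at most $C2^{ld}\Theta^{-m}$. It vanishes unless
$B'$ lies in an earlier slab than $B$ and $|\xi-\xi'|\asymp2^{-l}$. In
\eqref{euler} we replace $\up(a,a')$ by
\[
\tilde K(a,a'):=\sum_{l:\ 2^{-l}/\Theta\ge H}\tilde p_l(\xi_a,\xi_{a'}),
\qquad H:=\max(h_a,h_{a'},N^{-m}),
\]
where singletons have size $0$.

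Let $\xi\in a$ and $\xi'\in a'$. On each retained level both atoms are
contained in boxes of that level. Hence $|\tilde K(a,a')|\le CG(\xi-\xi')$. A
retained level causes an error of at most $C2^{ld}(\Theta^{-m}+2^lH)$, and only
if $2^{-l}\asymp|\xi-\xi'|$. The omitted levels matter only if
$|\xi-\xi'|\le2\Theta H$. Thus
\[
|p(\xi-\xi')-\tilde K(a,a')|
\le C\Theta\,\omega_H(\xi-\xi')+C\Theta^{-m}G(\xi-\xi').
\]
By Theorem~\ref{error}, the bound \eqref{up3} is multiplied by $C\Theta$ and
increased by $C\Theta N^{-m\beta/q}+C\Theta^{-m}$. The latter term is negligible
if $m$ is large.

Process the atoms in the chronological order of the points $\xi_a$. For each
level, store for each non-empty box the moments up to order $m$ of the measure
$\sum\sigma(U_{a'})\Delta_{a'}\delta_{\xi_{a'}}$, where the sum runs over the
processed atoms contained in the box. To compute $U_a$ one reads
$O(\Theta^{d+2})$ boxes on each of $O(\log N)$ levels. These boxes lie in
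earlier slabs, so their moments are complete. Afterwards one box per level is
updated. Sorting and searching cost logarithmic factors. By
Theorem~\ref{upper}, the expected cost is $O(N^{1+(d+3)\delta})$.

\section{Extension to nonlinear coefficients}\label{AppB}
For $d=1$ the bounds of Theorem~\ref{upper} hold in mean square. We show that
for $\alpha>3/2$ the graded Euler scheme is optimal not only in the worst case,
but for each coefficient satisfying a non-degeneracy condition.

\begin{lowerprime}
Let $d=1$ and assume \eqref{U} and \eqref{L} with $3/2<\alpha<2$. Let
$\sigma\in C^1(\R)$ and $u_0$ be Lipschitz continuous, with
$(\sigma\sigma')(u_0(x_0))\ne0$ for some $x_0$. For every $\delta>0$ there is
$c>0$ such that every algorithm of cost $N$ satisfies
$\|F-\hat F\|_2\ge cN^{-\ra-\delta}$.
\end{lowerprime}

\begin{proof}
We use the construction of Step~1 with $q=2$, and take $\ell^3\asymp1/M$. Write
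$r=\ra<1/2$ and $e=\|F-\hat F\|_2$. Assume $(\sigma\sigma')(u_0(x_0))>0$;
otherwise change the sign of $Q_0$ below. Let $v$ be the solution driven by
$Z^\tau+W$, and let $b_1,b_2$ be independent standard normal variables,
independent of the noise.

We have $\|v(t,x)-u^0(t,x)\|_2\le Ct^{1/4}$, and $\sigma'$ is bounded and
continuous. Hence there are a box $O$ near $(0,x_0)$ and $c_2>0$, independent
of $N$ and $\tau$, such that $\psi\asymp1$ on $O$ and
\begin{equation}\label{nondeg}
\E\Big[\sigma(v(\zeta_1))\,
\sigma'\big(v(\zeta_2)+\theta b_1\sigma(v(\zeta_1))\big)\Big]\ge c_2
\qquad\text{for }\zeta_1,\zeta_2\in O,\ 0\le\theta\le c_2 .
\end{equation}
For all $\theta$ this expectation is bounded. Define $Q_0$ as in \eqref{Q0},
using only the boxes $B\subset O$.

(i) We show that $\E[F^\tau Q_0]\ge cM^{1/2-r}$. Insert a jump $sb_1$ at
$\zeta_1$ and a later jump $sb_2$ at $\zeta_2$. Let $v_1$ be the solution with
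the first insertion only, and let $F_{12}$ be the value at $\xi_*$ with both.
In the mild equation for $F_{12}$, the terms before $\zeta_2$ are independent
of $b_2$, and the terms after $\zeta_2$ are martingale differences. Hence
\[
\E[b_1b_2F_{12}]=s\psi(\zeta_2)\,\E\big[b_1\sigma(v_1(\zeta_2))\big].
\]
Write $v_1(\zeta_2)=v(\zeta_2)+\theta b_1\sigma(v(\zeta_1))+S$, where
$\theta:=sp(\zeta_2-\zeta_1)$. Iterating the isometry and the Lipschitz bound
gives
\[
\E S^2\le s^2\sum_{m\ge2}C^m(p^2)^{*m}(\zeta_2-\zeta_1).
\]
Since $\int_{t\le\ell^2}p^2\le C\ell$, the Cauchy--Schwarz inequality yields
$\int_B\|S\|_2\,d\zeta_2\le Cs\ell^{5/2}$ for $\zeta_1\in B$. If $S$ is
omitted, Gaussian integration by parts turns $\E[b_1\sigma(v_1(\zeta_2))]$ into
$\theta$ times the expectation in \eqref{nondeg}. Finally, the integral of $p$
over $\{sp>c_2\}$ is $O(s^2)$. The Mecke formula now gives
\[
\E[F^\tau Q_0]\ge s^2M^2\big(c\ell^2-C\ell^{5/2}-Cs^2\big)
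\ge cs^2M^{4/3}\ge cM^{1/2-r}.
\]

(ii) For $1\le k\le k_1:=\lfloor\log_8N\rfloor$, \eqref{up2} provides an
approximation of $F$ with mean square error at most $C8^{-kr}$. It uses the
jumps greater than $8^{-k/\alpha}$ and one query for each of them and each
cell. Outside an event whose probability decays faster than every power of $N$,
we have $Z=Z^*$ and these jumps belong to $Z'$. Let $\hat F_k^*$ be the result
of running this scheme with the large jumps of $Z'$ and the answers of $Z^*$,
truncated to $[-N^A,N^A]$. Put $\hat F_0^*:=0$ and
$\hat F^*_{k_1+1}:=\hat F^*$. If $\tilde F$ is the truncation of $F$, then
\[
\|\tilde F-\hat F_k^*\|_2\le C8^{-kr}\quad(k\le k_1),\qquad
\|\tilde F-\hat F^*\|_2\le e+M^{-1}.
\]
These bounds persist if we set $\hat F_k^*:=0$ whenever more than
$8^k\log^2N$ jumps are large, because this event is negligible in the same
sense. Given $Z'$, the difference $\hat F^*_k-\hat F^*_{k-1}$ is then
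determined by a strategy of length $O(8^k\log^2N)$. So Lemma~\ref{quad} gives
\[
|\E[\hat F^*Q_0]|\le C\log^2M\sum_{k=1}^{k_1+1}8^{k/2}\,
\|\hat F^*_k-\hat F^*_{k-1}\|_2
\le C\big(N^{1/2-r}+N^{1/2}e\big)\log^2M .
\]
If $A$ is large, then $\|F^\tau-\tilde F\|_{3/2}\le M^{-1}$. Since
$\|Q_0\|_3\le CM^{1/2}$, it follows that
\[
\E[F^\tau Q_0]\le CM^{1/2}e+CN^{1/2-r}\log^2M .
\]
Comparing this with (i) and using $r<1/2$, we obtain $e\ge cM^{-r}$.
\end{proof}

{\frenchspacing\small
}
\end{document}
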